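\documentclass[a4paper,10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sk}{\mathfrak{S}_{\underline{k}}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\Triv}{\mathrm{Triv}}
\newcommand{\out}[1]{\mathcal{G}_1^{\partial #1}}

\title[Permutation actions via change of groups]{Permutation actions on cyclic
Quiver Grassmannians via change of groups}
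\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lanini and P\"utz proved that, for a homogeneous nilpotent representation of the
equioriented cycle, the torus equivariant cohomology of any quiver Grassmannian
is a sum of twisted trivial representations of a product of symmetric groups. We
give a short proof based on Gaussian elimination and the Borel construction. It
needs no homogeneity and works with integer coefficients.
\end{abstract}

\maketitle

\section*{Introduction}
A finite group of symmetries of a variety which normalises a torus action also
acts on the equivariant cohomology, and one would like to know which
representation arises. For flag varieties, Tymoczko \cite{Ty} found by GKM-theory
\cite{GKM} that it is a sum of twisted trivial representations of the symmetric
group.

Lanini and P\"utz extended this to quiver Grassmannians $X=\Gr_{\mathbf e}(M)$,
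where $M$ is a nilpotent representation of the equioriented cycle. In \cite{LP1}
they made $X$ into a GKM-variety for a torus $T$. In \cite{LP2} they studied the
group $\Sk$ which permutes isomorphic summands of $M$. Their main theorem
\cite[Theorem~5.11]{LP2} states that, if $M$ is homogeneous, then
\[
H_T^\bullet(X)\cong\bigoplus_{L\in X^T}\Triv^{\#\out{L}}
\]
as a graded twisted $H_T^\bullet(\mathrm{pt})$-module. Here $\out{L}$ is the set
of edges of the moment graph which leave $L$. The non-homogeneous case is posed
there as an open question.

Their proof starts from the cell decomposition and the classification of edges in
\cite{LP1}. It constructs Knutson-Tao classes, proves that the moment graph is
Palais-Smale, and compares the edges at neighbouring vertices. It then computes
the action of simple reflections on these classes, inducts on the Coxeter length,
and finally averages over the group.

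The aim of this paper is to prove the theorem without any of these steps, for all
nilpotent $M$ and over $\Z$ (Theorem~\ref{thm:main}). The point is that $T$ and
$\Sk$ both lie in one product $G$ of general linear groups acting on $X$. Classes
coming from $H_G^\bullet(X)$ are automatically $\Sk$-invariant, and for parity
reasons there are enough of them to form a basis. It remains to know the Betti
numbers of $X$, and we obtain them from a single identity for initial terms
(Lemma~\ref{lem:initial}). No result of \cite{LP1} or \cite{LP2} is assumed. Apart
from the classification of nilpotent representations and Schubert cells in
Grassmannians, we use only textbook algebraic topology.

Both halves of the argument have predecessors. The comparison of $G$- and
$T$-equivariant cohomology is classical: see \cite[Proposition~1]{Br}, and
\cite{HS} for general coefficients. Tymoczko observes in the introduction of
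\cite{Ty} that connectedness of $\GL_n$ forces a trivial action on the ordinary
cohomology of the flag variety. Kodama \cite[\S3]{Ko} obtains an invariant basis
for Kato's Catalan varieties by the same lifting argument as ours. That the
attracting sets in $X$ are affine spaces, and the description of the edges, are
due to \cite{LP1}; related pavings appear in \cite{Sh,Sa,ES}. Our proof of the
facts we need is an instance of the usual normal form argument for Gr\"obner
bases. What we contribute is this short derivation, together with the observation
that the classical comparison applies to the permutation action of \cite{LP2}.

We do not reprove the further results of \cite{LP2} on Knutson-Tao classes, cell
closures and divided difference operators.

\subsection*{Structure of the paper}
Section~\ref{sec:setup} fixes notation and introduces the group $G$. In
Section~\ref{sec:cells} we compute the Betti numbers of $X$ in terms of the moment
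graph. Section~\ref{sec:perm} describes the permutation action and contains the
proof of the main theorem.

\section{Quiver Grassmannians and Group Actions}\label{sec:setup}
This section contains the definitions. Cohomology has coefficients in $\Lambda$,
which may be any of $\Z$, $\Q$ or $\C$.

\subsection{Nilpotent Representations of the Cycle}
We regard a nilpotent representation of the equioriented cycle $\Delta_n$ as a
finite-dimensional complex vector space $M=\bigoplus_{i\in\Z/n\Z}M^{(i)}$ with a
nilpotent operator $t$ of degree one. By \cite[Theorem~7.6]{Ki}, it is a direct
sum of \textbf{strings} $U_1,\dots,U_d$. This means that $U_j$ has a basis of
homogeneous vectors $b_{j,0},\dots,b_{j,\ell_j-1}$ with
\[
t\,b_{j,p}=b_{j,p+1},\qquad\text{where } b_{j,\ell_j}:=0 .
\]
Two strings are isomorphic exactly when they have the same length and start in the
same degree. We number isomorphic strings consecutively and denote the
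multiplicities by $k_1,\dots,k_{d_0}$. Let $B$ be the set of all basis vectors
$b_{j,p}$, and let $B^{(i)}=B\cap M^{(i)}$.

For a dimension vector $\mathbf e$, the \textbf{quiver Grassmannian}
$X=\Gr_{\mathbf e}(M)$ is the closed subvariety of
$Y=\prod_i\Gr_{e_i}(M^{(i)})$ formed by the $t$-stable graded subspaces.

\subsection{The Group Action}
Embed $\GL_{k_1}\times\dots\times\GL_{k_{d_0}}$ block diagonally in $\GL_d$. The
group
\[
G=\C^*\times\GL_{k_1}\times\dots\times\GL_{k_{d_0}}
\qquad\text{acts on $M$ by}\qquad
(\gamma_0,g)\,b_{j,p}=\gamma_0^{\,p}\sum_{j'}g_{j'j}\,b_{j',p}.
\]
This action preserves the grading and satisfies
$(\gamma_0,g)\circ t=\gamma_0\,t\circ(\gamma_0,g)$. Hence $G$ acts on $X$.

The diagonal torus $T\cong(\C^*)^{d+1}$ of $G$ has coordinate characters
$\delta,\epsilon_1,\dots,\epsilon_d$, and it acts on $b_{j,p}$ through
$\epsilon_j+p\delta$. The permutation matrices form a subgroup
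$\Sk=\mathfrak S_{k_1}\times\dots\times\mathfrak S_{k_{d_0}}$ of $G$, which
normalises $T$ and permutes isomorphic strings. These are the torus and the
permutation group of \cite{LP2}.

\subsection{Aligned Cocharacters}
Given a cocharacter $\chi$ of $T$, define $\wt\colon B\to\Z$ by
$\chi(z)b=z^{\wt(b)}b$. Write $a<b$ if $a$ and $b$ lie in the same $B^{(i)}$ and
$\wt(a)<\wt(b)$.

\begin{defn}
The cocharacter $\chi$ is \textbf{aligned} if:
\begin{itemize}
\item[(A1)] $\wt$ is injective on each $B^{(i)}$,
\item[(A2)] $a<b$ and $ta=0$ imply $tb=0$.
\end{itemize}
\end{defn}

Every $M$ has an aligned cocharacter: take the one with
$\wt(b_{j,p})=j-d(\ell_j-p)$. From now on we fix an arbitrary aligned $\chi$.

The \textbf{moment graph} $\mathcal G=\mathcal G(X,T,\chi)$ has the $T$-fixed
points as vertices and the one-dimensional $T$-orbits as edges. The set $\out{L}$
of edges leaving $L\in X^T$ consists of the one-dimensional orbits contained in
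\[
W_L=\Big\{N\in X\ \Big|\ \lim_{z\to0}\chi(z)N=L\Big\}.
\]

\begin{rem}\label{rem:aligned}
In \cite{LP2} the edges are oriented by an attractive grading on an aligned
coefficient quiver; both are part of the definition of a homogeneous
representation. Conditions (AG1) and (SA1) of \cite[\S1.3]{LP2} give (A1) and
(A2), so our setting includes that one. An attractive grading may increase by
different amounts along different arrows of $\Delta_n$. In that case, multiply it
by $n$ and add a suitable constant on each $B^{(i)}$ to make these amounts equal.
The result comes from a cocharacter, and neither $<$ nor the sets $W_L$ have
changed.
\end{rem}

\section{Cells and Outgoing Edges}\label{sec:cells}
Here we show that $W_L$ is an affine space whose coordinate axes are the edges
leaving $L$.

\subsection{Initial Vectors}
For $0\ne v\in M^{(i)}$, let $\ini(v)$ be the smallest element of $B^{(i)}$ which
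occurs in $v$. Set $\ini(0)=0$.

\begin{lem}\label{lem:initial}
For every homogeneous $v\in M$ we have $\ini(tv)=t\,\ini(v)$.
\end{lem}
\begin{proof}
Let $v\neq0$ and $a=\ini(v)$. If $ta=0$, then $tv=0$ by (A2). Otherwise, each
$b>a$ satisfies $tb=0$ or $\wt(tb)-\wt(ta)=\wt(b)-\wt(a)>0$, so $\ini(tv)=ta$.
\end{proof}

We recall the Schubert cells of $Y$. Let $L\subseteq B$ have $e_i$ elements in
each $B^{(i)}$, and identify $L$ with its span. The cell $C_L$ consists of those
$N\in Y$ for which $L$ is the set of initial vectors of the non-zero homogeneous
elements of $N$. By Gaussian elimination, such an $N$ contains, for each $a\in L$,
exactly one vector of the form
\begin{equation}\label{eqn:echelon}
v_a=a+\sum_{b\in B\setminus L,\ b>a}c_{ab}\,b ,
\end{equation}
and the $c_{ab}$ are affine coordinates on $C_L$. For $a=b_{j,p}$ and
$b=b_{j',p'}$, the torus rescales $c_{ab}$ by the character
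\begin{equation}\label{eqn:character}
\alpha_{ab}=\epsilon_{j'}-\epsilon_j+(p'-p)\delta,
\qquad\text{and}\qquad \langle\alpha_{ab},\chi\rangle=\wt(b)-\wt(a)>0 .
\end{equation}
So $\chi(z)$ contracts $C_L$ to its origin $L$ as $z\to0$, and $L$ is the only
fixed point in $C_L$. As $X$ is closed and $T$-stable, it meets $C_L$ only if
$L\in X$, that is, only if $tL\subseteq L\cup\{0\}$. These sets $L$ are therefore
the points of $X^T$, and $W_L=X\cap C_L$.

\subsection{Coordinates on the Attracting Sets}
A fixed point $L\in X^T$ meets each string in a terminal segment, possibly empty.
The first vectors of the non-empty segments form the set $L\setminus tL$. Put
\[
I_L=\{(a,b)\mid a\in L\setminus tL,\ b\in B\setminus L,\ a<b\}.
\]

\begin{prop}\label{prop:cells}
Let $L\in X^T$.
\begin{enumerate}
\item The coordinates $(c_{ab})_{(a,b)\in I_L}$ define an isomorphism
$W_L\cong\C^{I_L}$.
\item The one-dimensional $T$-orbits in $W_L$ are the punctured coordinate axes.
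In particular, $\dim W_L=\#\out{L}$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Given $c\in\C^{I_L}$, define $v_a$ for $a\in L\setminus tL$ by
\eqref{eqn:echelon}. Let $N(c)$ be the span of all $t^rv_a$ with $r\ge0$; it is
graded and $t$-stable. By Lemma~\ref{lem:initial}, $\ini(t^rv_a)=t^ra$. Thus the
initial vectors of the non-zero $t^rv_a$ run through $L$, each occurring once.
These $t^rv_a$ are hence a basis of $N(c)$, and $N(c)$ is a point of $W_L$ with
coordinates $c$. The basis is polynomial in $c$, so $c\mapsto N(c)$ is a morphism.
Conversely, any $N\in W_L$ with coordinates $c$ contains $N(c)$, and equals it by
dimension.

(2) Let $(a,b)=(b_{j,p},b_{j',p'})\in I_L$. By Lemma~\ref{lem:initial} applied to
$a+b$, every power of $t$ which kills $a$ also kills $b$. If $j'=j$, this gives
$p'\ge p$ and so $b\in L$, which is false. Hence $j'\ne j$, and $\alpha_{ab}$
determines $j$, $j'$ and $p'-p$. Since $j$ determines $a$, the characters
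$\alpha_{ab}$ with $(a,b)\in I_L$ are pairwise distinct.

By \eqref{eqn:character}, two proportional ones would be equal or opposite, and
they cannot be opposite because both are positive on $\chi$. So they are pairwise
linearly independent. A point with at least two non-zero coordinates therefore has
an orbit of dimension at least two, while each punctured axis is a single orbit.
\end{proof}

\begin{cor}\label{cor:betti}
The $\Lambda$-module $H^\bullet(X)$ has a basis $\{\eta_L\}_{L\in X^T}$ with
$\eta_L$ homogeneous of degree $2\,\#\out{L}$.
\end{cor}
\begin{proof}
List the Schubert cells of $Y$ by increasing dimension, so that the union of any
initial part of the list is closed. Intersecting with $X$ gives closed subsets
$\emptyset=X_0\subset\dots\subset X_m=X$ whose successive differences are the
$W_L$. If $X_r\setminus X_{r-1}=W_L$, there is a long exact sequence
\[
\cdots\to H_c^s(W_L)\to H^s(X_r)\to H^s(X_{r-1})\to H_c^{s+1}(W_L)\to\cdots .
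\]
By Proposition~\ref{prop:cells}, $H_c^\bullet(W_L)$ is one copy of $\Lambda$ in
degree $2\,\#\out{L}$. By induction $H^\bullet(X_{r-1})$ is free and concentrated
in even degrees. So the connecting maps vanish, and each step adds one basis
element of the stated degree.
\end{proof}

\section{Permutation Action}\label{sec:perm}
We now compare the Borel constructions for $T$ and $G$.

\subsection{The Action on Equivariant Cohomology}
Let $E\to BG$ be the universal principal $G$-bundle. Its base
$BG=\C\mathbb P^\infty\times\prod_r\Gr_{k_r}(\C^\infty)$ has only cells of even
dimension. The contractible space $E$ also serves for $T$. Put
\[
X_T=E\times_TX,\qquad X_G=E\times_GX,
\]
so that $H_T^\bullet(X)=H^\bullet(X_T)$ is a module over
$R=H^\bullet(E/T)=\Lambda[\delta,\epsilon_1,\dots,\epsilon_d]$.

Since $\sigma\in\Sk$ normalises $T$, it defines a map
\[
\rho_\sigma\colon X_T\to X_T,\qquad [u,x]\mapsto[u\sigma,\sigma^{-1}x].
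\]
The \textbf{permutation action} is $\sigma\cdot f=\rho_\sigma^*f$. The same
construction for a point gives the action on $R$, which fixes $\delta$ and sends
$\epsilon_j$ to $\epsilon_{\sigma(j)}$. We have
$\sigma\cdot(af)=\sigma(a)\,(\sigma\cdot f)$ for $a\in R$, that is,
$H_T^\bullet(X)$ is a graded \textbf{twisted $R$-module}. We write $\Triv^m$ for
the twisted $R$-module which is free on one $\Sk$-invariant generator of degree
$2m$.

\begin{rem}
Restriction to the fixed points gives
$(\sigma\cdot f)_L=\sigma(f_{\sigma^{-1}L})$. This is the action of
\cite[\S4.2]{LP2}, up to the convention of labelling a permutation matrix by
$\sigma$ or by $\sigma^{-1}$, which does not affect invariance.
\end{rem}

\subsection{An Invariant Basis}
We use two standard facts about a fibre bundle $F\to Z\to S$ with path connected
base, where $H^\bullet(F)$ is free of finite rank.
\begin{itemize}
\item[(F1)] If $S$ is simply connected, there is a spectral sequence
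$H^p(S)\otimes H^q(F)\Rightarrow H^{p+q}(Z)$, and the image of
$H^q(Z)\to H^q(F)$ is $E_\infty^{0,q}\subseteq E_2^{0,q}=H^q(F)$ (Serre; see
\cite[Chapter~5]{Mc}).
\item[(F2)] Homogeneous classes on $Z$ which restrict to a basis of the cohomology
of each fibre form an $H^\bullet(S)$-basis of $H^\bullet(Z)$ (Leray-Hirsch; see
\cite[Theorem~4D.1]{Ha}).
\end{itemize}

\begin{thm}\label{thm:main}
Let $M$ be a nilpotent $\Delta_n$-representation, let $X=\Gr_{\mathbf e}(M)$, and
let $\mathcal G=\mathcal G(X,T,\chi)$ for an aligned cocharacter $\chi$. Then
$H_T^\bullet(X)$ has an $R$-basis $\{h^L\}_{L\in X^T}$ of $\Sk$-invariant classes
with $\deg h^L=2\,\#\out{L}$. Equivalently,
\[
H_T^\bullet(X)\cong\bigoplus_{L\in X^T}\Triv^{\#\out{L}}
\]
as a graded twisted $R$-module.
\end{thm}
\begin{proof}
Consider the bundle $X\to X_G\to BG$. The base is simply connected, and both base
and fibre have cohomology only in even degrees, the latter by
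Corollary~\ref{cor:betti}. So all differentials in (F1) vanish, and each $\eta_L$
is the restriction of a class $\xi_L\in H^\bullet(X_G)$ of the same degree. Let
$\pi\colon X_T\to X_G$ be the natural projection and set
\[
h^L=\pi^*\xi_L .
\]

The fibre inclusions $x\mapsto[u,x]$ of $X_T\to E/T$ are all homotopic, since $E$
is path connected, and $\pi$ carries them to the fibre inclusions of $X_G\to BG$.
Hence $h^L$ restricts to $\eta_L$ on every fibre. By (F2), the $h^L$ form an
$R$-basis.

Finally, each $\sigma\in\Sk$ lies in $G$, so $[u\sigma,\sigma^{-1}x]=[u,x]$ in
$X_G$. Thus $\pi\circ\rho_\sigma=\pi$, and $\sigma\cdot h^L=h^L$.
\end{proof}

\begin{rem}
By Remark~\ref{rem:aligned}, the case of homogeneous $M$ and $\Lambda=\Q$ (or
$\C$) is \cite[Theorem~5.11]{LP2}. The decomposition also holds for any other
orientation of the moment graph which admits a Knutson-Tao basis. Indeed, such a
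basis is homogeneous, with degrees twice the numbers of outgoing edges, and the
multiset of degrees of a homogeneous $R$-basis is determined by the Hilbert series
of $H_T^\bullet(X)$.
\end{rem}

\begin{cor}
The group $\Sk$ acts trivially on $H^\bullet(X)$, and
$H_T^\bullet(X)\cong R\otimes_\Lambda H^\bullet(X)$ as graded $\Sk$-modules.
\end{cor}
\begin{proof}
Restriction to a fibre is $\Sk$-equivariant and sends $h^L$ to $\eta_L$, so
$\eta_L$ is invariant. The isomorphism is $a\,h^L\mapsto a\otimes\eta_L$.
\end{proof}

\begin{ex}
Let $n=1$, let $M$ have strings of lengths $4,2,2$, and let $\mathbf e=4$, so that
$\Sk\cong\mathfrak S_2$. The cocharacter with $\wt(b_{j,p})=j-3(\ell_j-p)$ gives
the order
\[
b_{1,0}<b_{1,1}<b_{1,2}<b_{2,0}<b_{3,0}<b_{1,3}<b_{2,1}<b_{3,1}.
\]
Recording a fixed point by the lengths of its three segments, we find
\[
\begin{array}{c|ccccccccc}
L&112&121&211&022&301&202&400&310&220\\ \hline
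\#I_L&0&1&2&2&3&3&4&4&4
\end{array}
\]
in agreement with the moment graph drawn in \cite[\S2.4]{LP2}. That graph has an
edge from $400$ to $310$, so it is not Palais-Smale and the argument of \cite{LP2}
does not apply to it. Theorem~\ref{thm:main} gives
\[
H_T^\bullet(X)\cong\Triv^0\oplus\Triv^1\oplus(\Triv^2)^{\oplus2}
\oplus(\Triv^3)^{\oplus2}\oplus(\Triv^4)^{\oplus3}.
\]
\end{ex}

\end{document}
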